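# Lifetime and patch size of quantum synchronization in a closed disordered spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Heisenberg chain in a uniform field precesses forever, because the total raising operator $S^+$ is a dynamical symmetry. Krylov space perturbation theory has suggested that an inhomogeneous field of strength $w$ affects this motion only at order $w^2$, and simulations have shown synchronized patches. Here we treat the infinite interacting chain rigorously. For random fields and a polarized initial state, we prove that spins stay aligned at all times within patches of size $w^{-2/3}$. The global oscillation starts to decay at time $w^{-4/3}$, following a $t^{3/2}$ law whose coefficient we compute. Both exponents are sharp, so random fields act before second order. For staggered, periodic and quasiperiodic fields, we obtain the second-order frequency shift in closed form and prove that the same states have no damping at that order. Finally, if the disorder has a Gaussian component, $S^+$ decays exponentially at every nonzero disorder strength and in every state, including infinite temperature.

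---

*Introduction --* Oscillators with different natural frequencies can lock together when they interact, but the outcome depends on geometry. A long classical chain with random frequencies locks only in finite clusters [1]. Quantum versions of this problem have mostly been posed for open systems, where dissipation selects the synchronized motion [2].

A closed system has to rely on its interactions. Exchange narrows magnetic resonance lines [3], and it protects collective spin coherence when the symmetric states are separated by a gap [4]. In a long chain with short-range exchange this gap closes. Locally synchronized regions have nevertheless been reported, for instance in a Floquet Heisenberg model on a quantum processor [5].

Loizeau and Buča [6] approached the question through the dynamical symmetry $S^+$ of the Heisenberg chain. For random fields of strength $w$, they observed synchronized patches numerically. For a staggered field, the Saw model, they perturbed a truncated Krylov chain at infinite temperature. They found a correction of order $w^2$ to the frequency of $S^+$, with a numerically computed decay rate. A later algorithm constructs dynamical symmetries systematically, but treats their damping phenomenologically [7]. The general rigorous estimate for an almost conserved operator gives a lifetime of at least $1/w$ [8], which already holds for uncoupled spins.

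How large are the patches, how long does the common oscillation last, and when is the correction really of second order?

In this Letter we answer these questions for the polarized quench simulated in Ref. [6], directly in the thermodynamic limit. The exponents we find for random fields, $2/3$ and $4/3$, are familiar from a single particle at the edge of a weakly disordered band [9]. That problem describes one flipped spin. A state polarized across the field has half of its spins flipped, and we control this interacting problem. We also prove, for arbitrary states, that disorder with a Gaussian component makes $S^+$ transient.

*Setup --* We consider the model of Ref. [6] on the infinite chain,

$$H=\sum_j\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+1}+\sum_j(1+wh_j)X_j,\tag{1}$$

with $\boldsymbol\sigma_j=(X_j,Y_j,Z_j)$ and $w>0$. At $w=0$, the sum $S^+$ of the operators $S_j^+=Z_j+iY_j$ evolves with the phase $e^{-2it}$.

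The dynamics is the limit of that of finite chains, by the Lieb–Robinson bound [10]. We use this bound in the following form. Let $A$ act on site $0$, and let $A^{[L]}(t)$ evolve with the terms of $H$ supported in $[-L,L]$. There are constants $C,v_0$, independent of the fields, such that

$$\|A(t)-A^{[L]}(t)\|\le C\|A\|e^{v_0|t|-L}.\tag{2}$$

The field is stationary and ergodic with mean zero, so the disorder average $\mathbb E$ is also the spatial average in a typical sample. For a periodic or quasiperiodic pattern, $\mathbb E$ is the average over translates. For a stationary sequence $f_j$ we write $\|f\|_n=(\mathbb E|f_0|^n)^{1/n}$ and $\nabla f_j=f_{j+1}-f_j$. The lattice Laplacian is $\Delta$.

Except in Theorem 3, all spins initially point along a unit vector $\mathbf u$, with $u_x=\cos\theta$ and $0<\theta<\pi$. The simulations of Ref. [6] have $\theta=\pi/2$. Since $\sum_jX_j$ commutes with $H$, we remove the uniform field by passing to the rotating frame. In this frame let $\mathbf m_j=\langle\boldsymbol\sigma_j(t)\rangle$ and $\bar{\mathbf m}=\mathbb E\,\mathbf m_0$. We measure global and local synchronization by

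$$M(t)=\frac{\bar m_z+i\bar m_y}{u_z+iu_y},\qquad \mu_r(t)=\mathbb E\langle1-\boldsymbol\sigma_0\cdot\boldsymbol\sigma_r\rangle .\tag{3}$$

The normalized laboratory signal is $e^{-2it}M(t)$. The misalignment $\mu_r$ is four times the probability that two spins at distance $r$ form a singlet.

*Energy and alignment --* Let $P_{ij}$ swap two spins, and let $\Pi_{ij}=(1-P_{ij})/2$ be their singlet projector. Define

$$p_j=\langle\Pi_{j,j+1}\rangle,\qquad p=\mathbb E\,p_0,\qquad \mathbf J_j=\langle\boldsymbol\sigma_j\times\boldsymbol\sigma_{j+1}\rangle .$$

The Heisenberg equation gives

$$\dot{\mathbf m}_j=-2(\mathbf J_j-\mathbf J_{j-1})+2wh_j\,\hat{\mathbf x}\times\mathbf m_j .\tag{4}$$

Up to a constant, the rotating-frame Hamiltonian is $-\sum_j\varepsilon_j$, with $\varepsilon_j=4\Pi_{j,j+1}-wh_jX_j$. The derivative of $\mathbb E\langle\varepsilon_0\rangle$ is proportional to $\mathbb E\langle[\varepsilon_0,\varepsilon_1]-[\varepsilon_{-1},\varepsilon_0]\rangle$, which vanishes by stationarity. Initially $\mathbb E\langle\varepsilon_0\rangle=0$. Together with the average of (4), this gives two exact identities:

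$$4p=w\,\mathbb E[h_0m_0^x],\qquad \dot{\bar{\mathbf m}}=2w\,\hat{\mathbf x}\times\mathbb E[h_0\mathbf m_0].\tag{5}$$

In particular, $\bar m_x=\cos\theta$ at all times.

A small exchange energy forces the spins to align, a principle also used in the equilibrium theory of ferromagnets [11]. Below, $\psi$ is a purification of the state of the finitely many spins involved.

**Lemma 1.** (i) If $O$ is Hermitian and odd under $P_{ij}$, then $|\langle O\rangle|\le2\|O\|\langle\Pi_{ij}\rangle^{1/2}$.

(ii) If $U$ is a product of $n$ nearest-neighbor swaps, then $\mathbb E\|(1-U)\psi\|^2\le4n^2p$. Hence $\mathbb E|\langle U^\dagger OU-O\rangle|\le4n\|O\|\sqrt p$ for any $O$.

*Proof.* An odd operator equals $\Pi_{ij}O(1-\Pi_{ij})+\text{h.c.}$, so (i) follows from the Cauchy–Schwarz inequality. For (ii), iterate $1-U_1U_2=(1-U_1)+U_1(1-U_2)$ and use $\|(1-P_{j,j+1})\psi\|=2\sqrt{p_j}$. ∎

The components of $\boldsymbol\sigma_i-\boldsymbol\sigma_j$ and $\boldsymbol\sigma_i\times\boldsymbol\sigma_j$ are odd and have norm $2$. Also, $P_{0r}$ is a product of $2r-1$ neighboring swaps. Therefore

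$$\|\nabla\mathbf m\|_2,\ \|\mathbf J\|_2\le4\sqrt p,\qquad \tfrac14\,\mathbb E|\mathbf m_r-\mathbf m_0|^2\le\mu_r\le16r^2p .\tag{6}$$

The second tool is an averaged form of Agmon's inequality. It says that a random field couples weakly to a smooth profile.

**Lemma 2.** Let $F$ and $f$ be jointly stationary and square integrable. Suppose $F$ has mean zero and spectral density at most $B^2$ with respect to $dk/2\pi$. Then

$$|\mathbb E[F_0f_0]|\le B\,\|f\|_2^{1/2}\|\nabla f\|_2^{1/2}.$$

*Proof.* For $\lambda>0$,

$$\|(\lambda^2-\Delta)^{-1/2}F\|_2^2\le\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{B^2}{\lambda^2+2-2\cos k}\le\frac{B^2}{2\lambda}.$$

Thus $|\mathbb E[F_0f_0]|^2\le\frac12B^2(\lambda\|f\|_2^2+\lambda^{-1}\|\nabla f\|_2^2)$. Minimize over $\lambda$. ∎

*The disordered chain --* Our main result is the following.

**Theorem 1.** Let the $h_j$ be independent and identically distributed, with mean zero, variance $s^2>0$ and finite fourth moment. Put $W=ws$ and $\tau=W^2t^{3/2}$. The constants $c,W_0>0$ and the implied constants below depend only on $\theta$ and $\mathbb Eh_0^4/s^4$.

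(a) For all $W$, $t\ge0$ and $r\ge1$,

$$\mu_r(t)\le16\,(W/2)^{4/3}r^2,\qquad \mathbf u\cdot\bar{\mathbf m}(t)\ge1-(8/3)^{3/2}\tau .\tag{7}$$

(b) For $t\ge1$ and $\tau\le1$,

$$M(t)=1-\frac{4}{3\sqrt\pi}\,(1-i\cos\theta)\,\tau+O\big(\tau t^{-1/2}+\tau^{17/16}\big).\tag{8}$$

(c) For $W\le W_0$ and every $r\ge1$, $\ \sup_t\mu_r(t)\ge c\min(1,W^{4/3}r^2)$.

(d) For $W\le W_0$, $\ \limsup_{t\to\infty}t^{-1}\int_0^t|M(t')|\,dt'\le1-c$.

Parts (a) and (c) match up to constants. Spins much closer than $W^{-2/3}$ remain aligned forever, and spins much farther apart do not. This fixes the patch size.

Part (b) fixes the coherence time. Let $T_\epsilon$ be the first time at which $|M|=1-\epsilon$. For small $\epsilon$, and $W$ small enough depending on $\epsilon$, Eqs. (7) and (8) give

$$T_\epsilon=\Big(\frac{3\sqrt\pi\,\epsilon}{4}\Big)^{2/3}W^{-4/3}\,\big[1+O(\epsilon^{1/16})\big].\tag{9}$$

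This time is much longer than the dephasing time $w^{-1}$ of uncoupled spins, and much shorter than $w^{-2}$. For a tilted state, the phase of (8) gives a mean frequency shift of order $w^{4/3}$ over the same interval.

For the uniform disorder and initial state of Ref. [6], the leading law is

$$M(t)\simeq1-\frac{4}{9\sqrt\pi}\,w^2t^{3/2}.$$

Part (d) shows that the loss persists on average. It is bounded below by a constant, however weak the disorder.

*Proof of (a).* For a fixed unit vector $\mathbf v$, set

$$\boldsymbol\eta_j=\mathbf m_j-\mathbf v,\qquad d=1-\mathbf v\cdot\bar{\mathbf m}.$$

Since $|\mathbf m_j|\le1$, we have $\|\boldsymbol\eta\|_2^2\le2d$. Since $\mathbb Eh_0=0$, we may replace $\mathbf m_0$ by $\boldsymbol\eta_0$ on the right-hand sides of (5).

Apply Lemma 2 to the energy identity, with $F=h$ and with either $f=m^x$ or $f=\eta^x$. By (6), $4p\le2W\min(1,2d)^{1/4}p^{1/4}$, that is,

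$$p\le(W/2)^{4/3}\min(1,2d)^{1/3}.\tag{10}$$

With (6), this proves the first bound in (7).

Applied to the second identity in (5), Lemma 2 gives

$$|\dot d|\le4W(2d)^{1/4}p^{1/4}\le4W^{4/3}d^{1/3}.$$

Integrating from any time $t_1\le t$, we obtain

$$d(t)^{2/3}\le d(t_1)^{2/3}+\tfrac83W^{4/3}(t-t_1).\tag{11}$$

Taking $\mathbf v=\mathbf u$ and $t_1=0$ proves the second bound. ∎

Parts (b)–(d) are proved in the End Matter. There we show that each spin follows an explicit linear functional of the disorder, with an error governed by $\tau$ rather than by $wt$.

*The Saw model --* Second-order behavior is recovered when the field has no long-wavelength component. Consider any real finite sum

$$h_j=\sum_na_ne^{ik_nj},$$

with wave numbers $k_n$ that are distinct and nonzero modulo $2\pi$. This includes all periodic patterns of mean zero and the Aubry–André field. Define

$$G=\sum_n\frac{|a_n|^2}{4\sin^2(k_n/2)},\qquad\Omega=2Gw^2 .$$

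**Theorem 2.** For these fields, $\mu_r\le16Gw^2r^2$ and $|\dot{\bar{\mathbf m}}|\le8Gw^2$ at all times. Let $\mathbf v(t)$ solve $\dot{\mathbf v}=-\Omega\cos\theta\;\hat{\mathbf x}\times\mathbf v$ with $\mathbf v(0)=\mathbf u$. For $w\le1$ and all $t\ge0$,

$$\|\mathbf m(t)-\mathbf v(t)\|_2+\big|M(t)-e^{i\Omega t\cos\theta}\big|\le Cw^{1/4}e^{\Omega t},\tag{12}$$

where $C$ depends only on $h$ and $\theta$.

For the first two bounds, write $h_j=g_j-g_{j-1}$, where $g$ is a trigonometric sum of mean zero and $\mathbb Eg_0^2=G$. Summation by parts and (6) give $|\mathbb E[h_0\mathbf m_0]|\le4\sqrt{Gp}$. Then (5) yields

$$p\le Gw^2,\tag{13}$$

and both bounds follow. Equation (12) is proved in the End Matter.

The Saw model has $h_j=(-1)^j$ and $G=1/4$. Its spins therefore precess together at the laboratory frequency

$$\omega=2-\tfrac12w^2\cos\theta .\tag{14}$$

The error in (12) vanishes as $w\to0$ for all $t\le\alpha w^{-2}\ln(1/w)$, with any fixed $\alpha<1/2$. In particular, a polarized state has *no* damping on the time scale $w^{-2}$.

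At $\theta=\pi/2$ the shift vanishes as well, in agreement with the single frequency $\omega=2$ seen in the simulations of Ref. [6]. The decay rate of order $w^2$ computed there uses the infinite-temperature inner product. Theorem 2 shows that it does not govern the polarized quench.

*Transient dynamical symmetry --* We now turn to arbitrary states and arbitrary disorder strength. Let $\operatorname{tr}$ be the normalized trace and $S_j^-=(S_j^+)^\dagger$. The infinite-temperature correlation function, whose moments determine the Krylov chain of $S^+$, is

$$\mathcal C(t)=\tfrac12\sum_j\mathbb E\operatorname{tr}[S_0^+(t)S_j^-].$$

**Theorem 3.** Let $h_j=h_j'+\chi_j$. Here the $\chi_j$ are independent centered Gaussians of variance $s_\chi^2>0$, and $h'$ is any stationary field independent of $\chi$. Put $\gamma=\min(w^2s_\chi^2,1)/(v_0+1)$. For all $w>0$ and $t\ge0$,

$$\|\mathbb E\,S_0^+(t)\|\le Ce^{-\gamma t},\qquad|\mathcal C(t)|\le C(1+t)e^{-\gamma t},\tag{15}$$

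with an absolute constant $C$.

*Proof.* The argument is a dynamical analogue of that of Imry and Ma [12]: the mean field inside the light cone fluctuates too much for the phase to survive.

Take $L=\lceil(v_0+1)t\rceil$, so that the error in (2) is at most $Ce^{-t}$. Let $\bar\chi$ be the mean of $\chi_j$ over $[-L,L]$. It is independent of $h'$ and of the differences $\chi_j-\bar\chi$. The term $w\bar\chi\sum_{|j|\le L}X_j$ commutes with the rest of the truncated Hamiltonian. Hence

$$S_0^{+[L]}(t)=e^{-2iw\bar\chi t}A,$$

where $A$ has norm $2$ and is independent of $\bar\chi$. Averaging over $\bar\chi$ gives

$$\|\mathbb E\,S_0^{+[L]}(t)\|\le2\exp\Big(-\frac{2w^2s_\chi^2t^2}{2L+1}\Big)\le Ce^{-\gamma t}.$$

This proves the first bound.

In $\mathcal C(t)$, use that bound for the $2L+1$ terms with $|j|\le L$. For $|j|>L$, the trace of $S_0^{+[|j|-1]}(t)S_j^-$ vanishes. By (2), these terms sum to at most $Ce^{-t}$. ∎

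Because (15) is an operator norm bound, the averaged transverse magnetization decays in every initial state that is independent of the disorder. Moreover, the line shape of $S^+$ is analytic for $|\operatorname{Im}\omega|<\gamma$. It has no delta peak, and any resonance that contributes to it decays at least at rate $\gamma$. At weak disorder, a rate of order $w^2$ is thus a lower bound for the random chain.

*Discussion --* We have shown that the robustness of synchronization depends on the long-wavelength part of the field. Periodic and quasiperiodic fields shift the frequency at second order and leave a polarized state undamped at that order. Independent random fields act on the shorter time scale $w^{-4/3}$ and limit alignment to patches of size $w^{-2/3}$. Alignment within these patches is permanent, even when Theorem 3 forces the global signal to vanish. The proofs use energy conservation, spin rotation symmetry and locality. They need neither integrability nor many-body localization.

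Three questions remain open.

1. Equation (9) determines the time needed to lose a small fixed fraction of the signal. We prove complete decay only on the scale $w^{-2}$, and only with a Gaussian component in the disorder. For purely uniform disorder, our long-time statement is Theorem 1(d).
2. For the Saw model, we show that the polarized signal outlives $w^{-2}$ by at least a logarithm. We do not find its true lifetime.
3. The infinite-temperature linewidth of the Saw model, estimated in Ref. [6], is not determined here.

## End Matter

### Linear response up to the coherence time

Fix a unit vector $\mathbf v$ and a time $t_1\ge0$. Define $\boldsymbol\eta$ and $d$ as above, and put $\mathbf b=\hat{\mathbf x}\times\mathbf v$. Let $\boldsymbol\xi_j\perp\mathbf v$ solve the linear spin-wave equation

$$\dot{\boldsymbol\xi}=-2\,\mathbf v\times\Delta\boldsymbol\xi+2wh\,\mathbf b,\qquad\boldsymbol\xi(t_1)=0 .\tag{16}$$

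Its solution is $\boldsymbol\xi_j=w\sum_l\mathbf c_{j-l}h_l$, where the kernel has Fourier transform

$$\hat{\mathbf c}(k)=2\int_0^{t-t_1}\big[\mathbf b\cos(\omega_kt')+\mathbf v\times\mathbf b\,\sin(\omega_kt')\big]dt',\qquad\omega_k=4-4\cos k .\tag{17}$$

Suppose $0\le t-t_1\le T$. Then $|\hat{\mathbf c}|\le2\min(T,2/\omega_k)$, and $\omega_k\ge8k^2/\pi^2$ on $[-\pi,\pi]$. It follows that

$$|\mathbf c_0|\le CT^{1/2},\qquad\sum_j|\mathbf c_j|^2\le CT^{3/2},\qquad\sum_j|\nabla\mathbf c_j|^2\le CT^{1/2}.\tag{18}$$

By independence and the finite fourth moment, $\|\nabla\boldsymbol\xi\|_4\le CWT^{1/4}$.

**Lemma 3.** Under the assumptions of Theorem 1, suppose $\tau=W^2T^{3/2}\le1$ and $d(t_1)\le\tau$. Then for $t_1\le t\le t_1+T$,

$$\|\boldsymbol\eta-\boldsymbol\xi\|_2^2\le2d(t_1)+C\tau^{5/4}.\tag{19}$$

*Proof.* Throughout the interval, (10) and (11) give

$$d\le C\tau,\qquad p\le CW^2T^{1/2}=C\tau/T .\tag{20}$$

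In the spirit of the relative entropy method [13], consider

$$\mathcal R=d-\mathbb E[\boldsymbol\xi_0\cdot\boldsymbol\eta_0]+\tfrac12\|\boldsymbol\xi\|_2^2 .$$

It satisfies $\mathcal R\ge\frac12\|\boldsymbol\eta-\boldsymbol\xi\|_2^2$ and $\mathcal R(t_1)=d(t_1)$.

Put $\boldsymbol\delta_j=\boldsymbol\sigma_j-\mathbf v$ and $\mathbf Q_j=\langle\boldsymbol\delta_j\times\boldsymbol\delta_{j+1}\rangle$. Then $\mathbf J=\mathbf v\times\nabla\boldsymbol\eta+\mathbf Q$, and (4) becomes

$$\dot{\boldsymbol\eta}_j=-2\,\mathbf v\times\Delta\boldsymbol\eta_j+2wh_j\mathbf b+2wh_j\,\hat{\mathbf x}\times\boldsymbol\eta_j-2(\mathbf Q_j-\mathbf Q_{j-1}).$$

The map $\mathbf v\times\Delta$ is antisymmetric, and $\dot d=2w\,\mathbb E[h_0\,\mathbf b\cdot\boldsymbol\eta_0]$ by (5). The terms containing $\mathbf b$ therefore cancel in $\dot{\mathcal R}$, leaving

$$\dot{\mathcal R}=-2\,\mathbb E[\nabla\boldsymbol\xi_0\cdot\mathbf Q_0]-2w\,\mathbb E[h_0\,\boldsymbol\xi_0\cdot(\hat{\mathbf x}\times\boldsymbol\eta_0)] .\tag{21}$$

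*First term.* Only the components of $\mathbf Q_0$ perpendicular to $\mathbf v$ appear. For a unit vector $\mathbf a\perp\mathbf v$, consider $O=\mathbf a\cdot(\boldsymbol\delta_0\times\boldsymbol\delta_1)$. It is odd under $P_{01}$ and has norm at most $4$. Each of its terms contains a factor $\mathbf v\cdot\boldsymbol\delta$, so it annihilates the state with both spins along $\mathbf v$. If $E$ projects on that state, then

$$O=\Pi_{01}O(1-\Pi_{01}-E)+\text{h.c.},\qquad|\langle O\rangle|\le8\sqrt{p_0\langle1-E\rangle}.$$

The variable $\langle1-E\rangle$ lies in $[0,1]$ and is at most $1-\mathbf v\cdot(\mathbf m_0+\mathbf m_1)/2$. Its mean square is thus at most $d$. Hölder's inequality with exponents $4,2,4$ bounds the first term of (21) by

$$C\|\nabla\boldsymbol\xi\|_4\,p^{1/2}d^{1/4}\le C\tau^{5/4}/T .$$

*Second term.* The sequence $\mathbf F_j=h_j\sum_l\mathbf c_{j-l}h_l$ has mean $s^2\mathbf c_0$. For each Cartesian component $a$, its variance is at most $Cs^4\sum_j|\mathbf c_j|^2$. Its covariance at distance $r\ne0$ is $s^4c^a_rc^a_{-r}$, by independence. So the centered sequence has spectral density at most $Cs^4T^{3/2}$.

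We bound the contribution of the mean directly and apply Lemma 2 to the rest. By (6), (18) and (20), the second term of (21) is at most

$$CW^2\big(T^{1/2}d^{1/2}+T^{3/4}d^{1/4}p^{1/4}\big)\le C\tau^{3/2}/T .$$

Integrating (21) proves (19). ∎

### Proof of Theorem 1(b)–(d)

*Part (b).* Apply Lemma 3 with $t_1=0$, $\mathbf v=\mathbf u$ and $T=t$. On $[0,t]$ we have

$$\|\boldsymbol\eta-\boldsymbol\xi\|_2\le C\tau^{5/8},\qquad\|\nabla(\boldsymbol\eta-\boldsymbol\xi)\|_2\le C(\tau/t)^{1/2}.$$

Integrate the second identity in (5) and replace $\boldsymbol\eta$ by $\boldsymbol\xi$. By Lemma 2, the error is at most

$$CWt\,\tau^{5/16}(\tau/t)^{1/4}=C\tau^{17/16}.$$

Since $\mathbb E[h_0\boldsymbol\xi_0]=ws^2\mathbf c_0$, we obtain

$$\bar{\mathbf m}(t)=\mathbf u+2W^2\int_0^t\hat{\mathbf x}\times\mathbf c_0(t')\,dt'+O(\tau^{17/16}).$$

Now use

$$\hat{\mathbf x}\times\mathbf b=\cos\theta\,\hat{\mathbf x}-\mathbf u,\qquad\hat{\mathbf x}\times(\mathbf u\times\mathbf b)=-\cos\theta\;\hat{\mathbf x}\times\mathbf u .$$

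On the combination $u_z+iu_y$, the map $\hat{\mathbf x}\times$ acts as multiplication by $-i$. Equation (17) then gives

$$M=1-4W^2\big(\operatorname{Re}\Gamma-i\cos\theta\operatorname{Im}\Gamma\big)+O(\tau^{17/16}),$$

where

$$\Gamma(t)=\int_0^t(t-t')I(t')\,dt',\qquad I(t)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{i\omega_kt}.$$

Stationary phase at $k=0$ and $k=\pi$ gives, for $t\ge1$,

$$I(t)=\frac{e^{i\pi/4}+e^{i(8t-\pi/4)}}{\sqrt{8\pi t}}+O(t^{-3/2}).$$

The oscillating term and the remainder have bounded time integrals. Hence

$$\Gamma(t)=\frac{1+i}{3\sqrt\pi}\,t^{3/2}+O(t),$$

which proves (8).

*Lower bounds on the response.* Let $T\ge1$ and $t=t_1+T$. For $|k|\le T^{-1/2}$ we have $\omega_kT/2\le1$, so (17) gives $|\hat{\mathbf c}(k)|\ge|\mathbf b|T$. Keeping only these modes in Parseval's formula, we find

$$\|\boldsymbol\xi\|_2^2\ge c|\mathbf b|^2\tau,\qquad\mathbb E|\boldsymbol\xi_R-\boldsymbol\xi_0|^2\ge c|\mathbf b|^2\tau\quad\text{for }R\ge\sqrt T .\tag{22}$$

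The second bound uses $\sin x/x\le\sin1$ for $x\ge1$.

Fix $\tau_0$ so small that, whenever $|\mathbf b|^2\ge\frac12\sin^2\theta$, the lower bounds in (22) at $\tau=\tau_0$ exceed $16(2+C)\tau_0^{5/4}$, where $C$ is the constant in (19). Set $W_0=\sqrt{\tau_0}$ and $T=(\tau_0/W^2)^{2/3}$. Then $T\ge1$ for $W\le W_0$.

*Part (c).* Take $t_1=0$ and $\mathbf v=\mathbf u$. By (19) and (22), there is $c_1>0$ such that, at time $T$,

$$(\mathbb E|\mathbf m_R-\mathbf m_0|^2)^{1/2}\ge c_1\quad\text{for all }R\ge\sqrt T .$$

Given $r$, choose $R=nr$ with $n=\lceil\sqrt T/r\rceil$. Stationarity and the triangle inequality give $(\mathbb E|\mathbf m_r-\mathbf m_0|^2)^{1/2}\ge c_1/n$. By (6),

$$\mu_r(T)\ge\frac{c_1^2}{16}\min(1,r^2/T),$$

which proves (c).

*Part (d).* Let $\mathcal S$ be the set of times at which $|\bar{\mathbf m}|\ge1-\epsilon$. For $t_1\in\mathcal S$, take $\mathbf v=\bar{\mathbf m}(t_1)/|\bar{\mathbf m}(t_1)|$, so that $d(t_1)\le\epsilon$. Since $\bar m_x=\cos\theta$, we can choose $\epsilon\le\tau_0^{5/4}$ small enough that $|\mathbf b|^2\ge\frac12\sin^2\theta$.

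Because $\boldsymbol\xi$ has mean zero, at time $t_1+T$ we have

$$\sqrt{1-|\bar{\mathbf m}|^2}\ge\|\mathbf m-\bar{\mathbf m}\|_2\ge\|\boldsymbol\xi\|_2-\|\boldsymbol\eta-\boldsymbol\xi\|_2\ge c_2>0 .$$

The constant $c_2$ does not depend on $\epsilon$ or $W$. If also $\epsilon<c_2^2/2$, then $t_1+T\notin\mathcal S$. Thus $\mathcal S$ is disjoint from its translate by $T$, and its upper density is at most $1/2$.

Finally, $1-|\bar{\mathbf m}|^2=\sin^2\theta\,(1-|M|^2)$. So $|M|\le1$ always, and $|M|\le1-\epsilon/2$ outside $\mathcal S$. This proves (d). ∎

### Proof of Theorem 2

We first derive a closed equation for $\bar{\mathbf m}$ up to a two-spin correlation, and then control that correlation.

*Equation for the current.* The bond $(j,j+1)$ contributes $4(\boldsymbol\sigma_j-\boldsymbol\sigma_{j+1})$ to the time derivative of $\boldsymbol\sigma_j\times\boldsymbol\sigma_{j+1}$. The neighboring bonds contribute

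$$2(\boldsymbol\sigma_{j-1}\times\boldsymbol\sigma_j)\times\boldsymbol\sigma_{j+1}+2\boldsymbol\sigma_j\times(\boldsymbol\sigma_{j+2}\times\boldsymbol\sigma_{j+1}).$$

Expand the triple products, use $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_l=1-4\Pi_{il}$, and add the field terms. This gives the exact identity

$$\begin{aligned}\dot{\mathbf J}_j={}&2(\mathbf m_{j+2}-3\mathbf m_{j+1}+3\mathbf m_j-\mathbf m_{j-1})\\&+8\big\langle(\boldsymbol\sigma_{j-1}-\boldsymbol\sigma_{j+2})\Pi_{j,j+1}+\boldsymbol\sigma_{j+1}\Pi_{j,j+2}-\boldsymbol\sigma_j\Pi_{j-1,j+1}\big\rangle\\&+2w\big\langle h_j\boldsymbol\sigma_jX_{j+1}-h_{j+1}X_j\boldsymbol\sigma_{j+1}+(h_{j+1}-h_j)\,\hat{\mathbf x}\,(\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+1})\big\rangle .\end{aligned}\tag{23}$$

In the second line, each spin commutes with the projector that multiplies it. By (6) and (13), the mean absolute value of that line is $O(w^2)$.

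*Eliminating the fast motion.* Let $\phi$ be the trigonometric sum of mean zero with $g=-2\Delta\phi$. Then

$$2(\phi_{j-2}-3\phi_{j-1}+3\phi_j-\phi_{j+1})=h_j .$$

So the first line of (23), averaged against $\phi_0$, equals $\mathbb E[h_0\mathbf m_0]$. Define

$$\mathbf q=\bar{\mathbf m}-2w\,\hat{\mathbf x}\times\mathbb E[\phi_0\mathbf J_0].$$

By (6) and (13), $\mathbf q-\bar{\mathbf m}=O(w^2)$ at all times. Equations (5) and (23) give

$$\dot{\mathbf q}=-4w^2\,\hat{\mathbf x}\times\mathbb E\big[\phi_0\langle h_0\boldsymbol\sigma_0X_1-h_1X_0\boldsymbol\sigma_1\rangle\big]+O(w^3).$$

By Lemma 1(ii), replacing $X_0\boldsymbol\sigma_1$ by $\boldsymbol\sigma_0X_1$ changes the average by $O(w)$. The resulting weight is

$$\rho_j=\phi_j(h_j-h_{j+1})=-\phi_j\Delta g_j .$$

It is a finite trigonometric sum with mean $-\mathbb E[g_0\Delta\phi_0]=G/2$. Hence $\rho-G/2$ is the gradient of a bounded stationary sequence.

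Two swaps turn $\boldsymbol\sigma_0X_1$ into $\boldsymbol\sigma_1X_2$. Summation by parts and Lemma 1(ii) therefore let us replace $\rho_0$ by $G/2$, again at cost $O(w)$. We arrive at

$$\dot{\mathbf q}=-\Omega\,\hat{\mathbf x}\times\mathbb E\langle\boldsymbol\sigma_0X_1\rangle+O(w^3).\tag{24}$$

*Factorization.* With the time-dependent $\mathbf v(t)$ of Theorem 2, put $\boldsymbol\delta_j=\boldsymbol\sigma_j-\mathbf v$ and $d=1-\mathbf v\cdot\bar{\mathbf m}$. Since $\mathbb E\langle\delta_1^x\rangle=0$,

$$\mathbb E\langle\boldsymbol\sigma_0X_1\rangle=\cos\theta\,\bar{\mathbf m}+\mathbf K,\qquad\mathbf K=\mathbb E\langle\boldsymbol\delta_0\delta_1^x\rangle .$$

We bound $\mathbf K$ by a one-block argument, as in the theory of hydrodynamic limits [13]. Replace $\boldsymbol\delta_0$ by its average over the sites $1-R,\dots,0$, and $\delta_1^x$ by its average over $1,\dots,R$. By Lemma 1(ii), this changes $\mathbf K$ by $O(Rw)$.

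The total spin of $R$ sites obeys $|\sum\boldsymbol\sigma_j|^2\le R(R+2)$. So either block average $\bar{\boldsymbol\delta}$ satisfies

$$\mathbb E\langle|\bar{\boldsymbol\delta}|^2\rangle\le2d+2/R .$$

The Cauchy–Schwarz inequality with $R=\lceil w^{-1/2}\rceil$ gives

$$|\mathbf K|\le2d+Cw^{1/2}.\tag{25}$$

*Conclusion.* Let $\tilde d=1-\mathbf v\cdot\mathbf q=d+O(w^2)$. It vanishes initially. In its derivative, the terms proportional to $\cos\theta$ cancel up to $O(w^4)$, by the equation for $\mathbf v$. Thus (24) and (25) give

$$\dot{\tilde d}\le\Omega|\mathbf K|+Cw^3\le2\Omega\tilde d+C\Omega w^{1/2}.$$

Grönwall's inequality yields $d\le Cw^{1/2}e^{2\Omega t}$. Finally,

$$\sin\theta\,\big|M-e^{i\Omega t\cos\theta}\big|\le\|\mathbf m-\mathbf v\|_2\le\sqrt{2d},$$

which proves (12). ∎
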